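\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\weakstar}{\buildrel * \over \rightharpoonup}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\cut}{\operatorname{cut}}

\title{Ferromagnetic lattice spin systems with Ginzburg--Landau energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
At zero temperature a ferromagnetic spin system is governed by an energy
\begin{equation}\label{spin}
F_n(u)=\sum_{\{i,j\}}c^n_{ij}(u_i-u_j)^2,\qquad c^n_{ij}\ge0,\quad u_i\in\{0,1\},
\end{equation}
whose indices label a grid of spacing $1/n$ in a domain $\Omega\subset\mathbb R^d$. A basic question in the variational study of these systems is which continuum theories they produce, as $\Gamma$-limits, when $n\to+\infty$.

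If the coefficients are coercive and decay fast enough, the interfaces are sharp: the limit is an anisotropic perimeter, finite only on $\{0,1\}$-valued functions. This theory was developed by Caffarelli and de la Llave \cite{CDL}, Alicandro, Braides and Cicalese \cite{ABC}, and Braides and Piatnitski \cite{BP}; see also \cite{BS} and the book \cite{ABCS}. Alicandro and Gelli \cite{AG} showed that slower decay may add non-local terms, and bulk terms appear in high-contrast media \cite{BCPS}.

Braides, Causin and Solci \cite{BCS} found that the interfaces can also be diffuse. For a chain with two ranges of interaction they obtained the limit
\begin{equation}\label{bcs}
|Du|(0,1)+2\,|\{0<u<1\}|,
\end{equation}
where the macroscopic magnetization $u$ takes values in the whole interval $[0,1]$. Intermediate values also occur for dense graphs, studied by Braides, Cermelli and Dovetta \cite{BCD}. There the limit is, for a symmetric kernel $J$,
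\begin{equation}\label{kac}
\frac12\iint J(x,y)(u(x)-u(y))^2\,dx\,dy+\iint J(x,y)\,u(x)(1-u(x))\,dx\,dy .
\end{equation}

The standard continuum model of a diffuse interface is different from both. It is the Ginzburg--Landau energy
\begin{equation}\label{gl}
\int_\Omega\big(|\nabla u|^2+u^2(1-u)^2\big)\,dx .
\end{equation}
Its derivations from spin systems, such as the Simon--Griffiths approximation \cite{SG}, are carried out at positive temperature and rely on entropy. There are reasons to doubt that (\ref{spin}) alone can produce it. On spin functions $(u_i-u_j)^2=|u_i-u_j|$, so that (\ref{spin}) is a total variation. Moreover, if $J$ is concentrated so as to turn the first term of (\ref{kac}) into a Dirichlet integral, then the coefficient of the second term diverges.

In this paper we prove that (\ref{gl}) is nevertheless a $\Gamma$-limit of energies (\ref{spin}), in every dimension. It is enough to use equal bonds, at most four at each site, whose length vanishes on the macroscopic scale. More generally, we study the family
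$$
\int_\Omega\big(|\nabla u|^p+W(u)\big)\,dx,\qquad 1\le p<+\infty,
$$
with no restriction on the coefficients $c^n_{ij}\ge0$, and we show that \emph{the exponents which occur are exactly $p=1$ and $p=2$}. For $p=1$, the case of (\ref{bcs}), we determine all the possible potentials: they are the even subadditive functions on the circle $\mathbb R/\mathbb Z$. For $p=2$ we obtain a class of potentials containing the usual double wells and $W=0$. We do not determine all the potentials in this case.

\medskip
The limit (\ref{bcs}) is explained in \cite{BCS} by a hidden variable, with respect to which the spins fill the subgraph of $u$. To obtain (\ref{gl}) we use a much larger hidden variable: the future trajectory of a random walk. Each trajectory interacts with its time shift. If a set of trajectories has probability $v(x)$ for the walk started at $x$, then its energy is at least $\|Lv\|_1$, where $L$ is the discrete Laplacian. Equality holds for events of the form ``the walk reaches $K_1$ before $K_0$''. We then superpose copies of this system with linearly increasing stiffness, and use the formula
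$$
\langle u,Lu\rangle=\min\Big\{\int_0^1\alpha\|Lv_\alpha\|_1\,d\alpha:\ 0\le v_\alpha\le1,\ \int_0^1v_\alpha\,d\alpha=u\Big\},
$$
which takes the place of the coarea formula. The other exponents are excluded by testing classical inequalities for cuts on suitable recovery sequences.

The formula above is an instance of the nonlinear spectral decompositions of Burger {\em et al.}~\cite{BGMEC}, and we give a direct proof. Convex gradient energies are also minimized by means of cuts in the work of Ishikawa \cite{I}, but his construction uses directed bonds and pinned vertices, which are not available in (\ref{spin}). Our point of view is that of closure problems, such as the one solved by Camar-Eddine and Seppecher for diffusion functionals \cite{CES}.

\section{Statement of the results}
Let $d\ge1$ and $\Omega=(0,1)^d$. We endow $\U=L^\infty(\Omega;[0,1])$ with the weak-$*$ topology, which makes it a compact metrizable space. All $\Gamma$-limits refer to this topology. A site $i\in\Omega_n=\{1,\dots,n\}^d$ is identified with the cube $\frac1n(i-(0,1)^d)$. A spin function $u\colon\Omega_n\to\{0,1\}$ is identified with the corresponding piecewise-constant element of $\U$, and also with the set $\{u=1\}$. The energy (\ref{spin}), with $i,j\in\Omega_n$, is extended by $+\infty$ to the rest of $\U$.

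We denote by $\F$ the class of all $\Gamma$-limits, along subsequences, of energies (\ref{spin}) with arbitrary coefficients $c^n_{ij}\ge0$.

Throughout the paper $W\colon[0,1]\to[0,+\infty)$ is bounded and lower semicontinuous, with $W(0)=W(1)=0$. For $u\in\U$ we set
$$
F_{p,W}(u)=\int_\Omega\big(|\nabla u|^p+W(u)\big)\,dx\quad(p>1),\qquad
F_{1,W}(u)=|Du|(\Omega)+\int_\Omega W(u)\,dx,
$$
with the value $+\infty$ outside $W^{1,p}(\Omega)$ and $BV(\Omega)$, respectively.

\begin{theorem}\label{main}
Let $1\le p<+\infty$.
\begin{enumerate}
\item[{\rm(i)}] If $W$ is continuous, $W(1-s)=W(s)$, and $W$ has a non-negative concave derivative in $(0,\frac12)$, then $F_{2,W}\in\F$.
\item[{\rm(ii)}] If $F_{p,W}\in\F$, then $p=1$ or $p=2$.
\item[{\rm(iii)}] $F_{1,W}\in\F$ if and only if
\begin{equation}\label{subadd}
W(1-s)=W(s)\quad\hbox{and}\quad W(s+t)\le W(s)+W(t)\qquad\hbox{for }s,t\ge0,\ s+t\le1 .
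\end{equation}
\end{enumerate}
In particular, $\int_\Omega|\nabla u|^p\,dx$ is a limit of ferromagnetic energies if and only if $p\in\{1,2\}$.
\end{theorem}

Statement (i) covers the non-negative multiples of $s^2(1-s)^2$, $s(1-s)$, $\sin^2(\pi s)$ and $\min\{s,1-s\}^2$. In the variable $2s-1$ the concavity condition is the one used by Ellis, Monroe and Newman for the GHS inequality \cite{EMN}. Condition (\ref{subadd}) holds for the potential in (\ref{bcs}) and fails for the one in (\ref{gl}).

All these limits are attained on graphs as sparse as that of \cite{BCS}.

\begin{theorem}\label{sparse}
Let $\eta_n=\lfloor n^{1/4}\rfloor^{-1/2}$. Every $F\in\F$ is the $\Gamma$-limit, along the whole sequence, of energies
\begin{equation}\label{unit}
\eta_n\sum_{\{i,j\}\in\mathcal E_n}(u_i-u_j)^2,
\end{equation}
where each site belongs to at most four bonds of $\mathcal E_n$, and $|i-j|\le C_d\sqrt n$ for all $\{i,j\}\in\mathcal E_n$.
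\end{theorem}

It is convenient to describe the systems without reference to the lattice. A \emph{network} consists of a finite set $V$, weights $c_{ab}=c_{ba}\ge0$, and densities $\rho_a\in\U$ with $\sum_{a\in V}\rho_a=1$. Vertices with $\rho_a=0$ are allowed. For $S\subset V$ and $u\in\U$ we set
$$
\cut(S)=\sum_{a\in S,\,b\notin S}c_{ab},\qquad \rho(S)=\sum_{a\in S}\rho_a,\qquad
N(u)=\min\{\cut(S):\rho(S)=u\},
$$
with $\min\emptyset=+\infty$. We call $N$ a \emph{network functional}. Each energy (\ref{spin}) is of this type. The converse holds in the limit.

\begin{proposition}\label{real}
Every network functional is the $\Gamma$-limit of a sequence {\rm(\ref{unit})} with the properties stated in Theorem {\rm\ref{sparse}}.
\end{proposition}

The $\Gamma$-convergence of non-negative lower semicontinuous functionals on a compact metric space is metrizable \cite[Theorem 10.22]{DM}. Hence Proposition \ref{real} and a diagonal argument give Theorem \ref{sparse}. They also show that \emph{$\F$ is the closure of the set of network functionals}. In particular $\F$ is closed under $\Gamma$-convergence.

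\section{Proof of the result in the quadratic case}
We first prove Proposition \ref{real}. We then construct networks which approximate discrete Dirichlet forms, and finally we add the potential.

\subsection{From networks to lattice systems}
\begin{proof}[Proof of Proposition {\rm\ref{real}}]
Let $n$ be large, $k=\lfloor n^{1/2}\rfloor$ and $m=\lfloor n^{1/4}\rfloor$. Divide $\{1,\dots,n\}$ into $k$ intervals whose lengths differ by at most one. Their products divide $\Omega_n$ into $k^d$ blocks, which we list so that consecutive blocks are adjacent.

In each block we group the sites into ordered lists of $m$ sites, called \emph{columns}. Fewer than $m$ sites per block are left over, and they carry no bonds. The number of columns per block tends to infinity. Hence we can distribute the columns among the vertices $a\in V$ so that, in every block, $a$ receives at least one column, and its share differs from the mean of $\rho_a$ on the block by $o(1)$, uniformly. If $V_a^n$ is the set of sites given to $a$, then $\chi_{V_a^n}\weakstar\rho_a$.

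Order the columns of $a$ following the order of the blocks. Join consecutive sites in each column, and corresponding sites in consecutive columns. Then $V_a^n$ is a rectangular grid graph with $m$ rows and at least $k^d\ge m$ columns. For each pair $\{a,b\}$ add $\lfloor c_{ab}\sqrt m\rfloor$ \emph{bridges} between the first column of $a$ and the first column of $b$, no two bridges having a common endpoint. This defines $\mathcal E_n$. The bounds on the degrees and on the lengths hold by construction.

For $S\subset V$ let $u_n^S$ be the characteristic function of $\bigcup_{a\in S}V^n_a$. Then $u_n^S\weakstar\rho(S)$, and its energy tends to $\cut(S)$, since $\eta_n=m^{-1/2}$. This gives the upper bound.

Let now $u_n\weakstar u$ have bounded energy. Then $O(\sqrt m)$ bonds are broken, so each grid has a row and a column on which $u_n$ is constant. All such rows and columns of $V_a^n$ carry the same value $\sigma_a$, since every row meets every column. A site of $V_a^n$ where $u_n\ne\sigma_a$ lies on a broken row and on a broken column, so there are at most $m^2=o(n^d)$ of these sites.

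Up to a subsequence, $S=\{a:\sigma_a=1\}$ is independent of $n$, and therefore $u=\rho(S)$. Replacing $u_n$ by $u_n^S$ does not increase the energy. Indeed, each modified site in a first column breaks at most one new bridge, and at least one bond in its own row is repaired. Hence the lower limit of the energies is at least $\cut(S)\ge N(u)$.
\end{proof}

\subsection{A layer-cake formula for Dirichlet forms}
Let $X$ be a finite set with conductances $a_{xy}=a_{yx}\ge0$, $a_{xx}=0$. We set
$$
(Lu)_x=\sum_ya_{xy}(u_x-u_y),\qquad Q(u)=\langle u,Lu\rangle=\sum_{\{x,y\}}a_{xy}(u_x-u_y)^2 .
$$
The scalar product and the norm $\|\cdot\|_1$ refer to the counting measure. Fix $\lambda>\max_x\sum_ya_{xy}$. Then $P=I-L/\lambda$ is a stochastic matrix. Let $\mathbb P_x$ be the law of the corresponding Markov chain $(Y_0,Y_1,\dots)$ started at $x$.

Given disjoint, possibly empty, sets $K_0,K_1\subset X$, let $H(K_0,K_1)$ be the event that the chain visits $K_1$ at some time $t\ge0$ without having visited $K_0$ before. The function $v_x=\mathbb P_x(H(K_0,K_1))$ is the \emph{equilibrium potential} of the pair. It satisfies $0\le v\le1$ and, by the Markov property,
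\begin{equation}\label{eq}
v=1,\ Lv\ge0\ \hbox{ on }K_1,\qquad v=0,\ Lv\le0\ \hbox{ on }K_0,\qquad Lv=0\ \hbox{ elsewhere.}
\end{equation}

\begin{lemma}\label{cake}
If $\alpha\mapsto v_\alpha\in[0,1]^X$ is measurable and $u=\int_0^1v_\alpha\,d\alpha$, then
\begin{equation}\label{cakeineq}
Q(u)\le\int_0^1\alpha\|Lv_\alpha\|_1\,d\alpha .
\end{equation}
Every $u\in[0,1]^X$ has such a representation for which equality holds, $\alpha\mapsto v_\alpha$ is a step function, and each $v_\alpha$ is an equilibrium potential.
\end{lemma}
\begin{proof}
Let $\phi_\alpha=\int_0^\alpha v_\beta\,d\beta$, so that $0\le\phi_\alpha\le\alpha$. Since the components of $Lv_\alpha$ add up to zero, for almost every $\alpha$ we have
\begin{equation}\label{deriv}
\frac d{d\alpha}Q(\phi_\alpha)=2\langle\phi_\alpha,Lv_\alpha\rangle=\langle2\phi_\alpha-\alpha,Lv_\alpha\rangle\le\alpha\|Lv_\alpha\|_1 .
\end{equation}
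Integration gives (\ref{cakeineq}). Equality holds in (\ref{deriv}) if $\phi_\alpha=\alpha$ where $Lv_\alpha>0$ and $\phi_\alpha=0$ where $Lv_\alpha<0$.

Given $u$, we construct $\phi_\alpha$ backwards from $\phi_1=u$. Suppose that $0\le\phi_\alpha\le\alpha$ has been defined for some $\alpha>0$. Let $v$ be the equilibrium potential of $K_0=\{\phi_\alpha=0\}$ and $K_1=\{\phi_\alpha=\alpha\}$, and for $\beta<\alpha$ set
$$
v_\beta=v,\qquad \phi_\beta=\phi_\alpha-(\alpha-\beta)v .
$$
Then $\phi_\beta=0$ on $K_0$ and $\phi_\beta=\beta$ on $K_1$. At the other points $0<\phi_\beta<\beta$ for $\beta$ close to $\alpha$. We decrease $\beta$ until either $\beta=0$ or one of these strict inequalities becomes an equality, and if $\beta>0$ we start again from there.

At each new start $K_0\cup K_1$ is strictly larger, so we reach $\beta=0$ in finitely many steps, with $\phi_0=0$. Thus $u=\int_0^1v_\beta\,d\beta$. By (\ref{eq}), equality holds in (\ref{deriv}) at every step.
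\end{proof}

\subsection{The network of trajectories}
For a word $\omega=(x_0,\dots,x_l)$ let $\pi(\omega)=P_{x_0x_1}\cdots P_{x_{l-1}x_l}$. Fix $T\ge2$. For $A\subset X^T$ we define
\begin{align*}
v^A_x&=\mathbb P_x\big((Y_0,\dots,Y_{T-1})\in A\big),\\
\cut_T(A)&=\lambda\sum_{(x_0,\dots,x_T)}\pi(x_0,\dots,x_T)\,\big|\chi_A(x_0,\dots,x_{T-1})-\chi_A(x_1,\dots,x_T)\big| .
\end{align*}
Thus $\cut_T$ is the cut function of an undirected weighted graph on $X^T$, namely a de Bruijn graph.

\begin{lemma}\label{words}
We have $\|Lv^A\|_1\le\cut_T(A)$ for all $A\subset X^T$. If $v$ is an equilibrium potential, there are sets $A_T\subset X^T$ such that $v^{A_T}\to v$ and $\cut_T(A_T)\to\|Lv\|_1$ as $T\to+\infty$.
\end{lemma}
\begin{proof}
By the Markov property,
$$
(Lv^A)_x=\lambda\,(v^A-Pv^A)_x=\lambda\,\mathbb E_x\big[\chi_A(Y_0,\dots,Y_{T-1})-\chi_A(Y_1,\dots,Y_T)\big].
$$
Taking absolute values and summing over $x$ gives the inequality.

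Let $v$ be associated with $H=H(K_0,K_1)$. Let $A_T$ be the set of words of length $T$ which contain a letter of $K_1$ not preceded by any letter of $K_0$. Then $\chi_{A_T}(Y_0,\dots,Y_{T-1})$ increases to $\chi_H(Y_0,Y_1,\dots)$. By dominated convergence $v^{A_T}\to v$ and
$$
\cut_T(A_T)\to\lambda\sum_x\mathbb E_x|Z|,\qquad Z=\chi_H(Y_0,Y_1,\dots)-\chi_H(Y_1,Y_2,\dots).
$$
We have $Z\ge0$ if $Y_0\in K_1$, $Z\le0$ if $Y_0\in K_0$, and $Z=0$ otherwise. Hence $\lambda\,\mathbb E_x|Z|=\lambda|\mathbb E_xZ|=|(Lv)_x|$.
\end{proof}

Given numbers $b_x\ge0$, we now approximate the function
\begin{equation}\label{G}
G(u)=Q(u)+\sum_{x\in X}b_xu_x(1-u_x),\qquad u\in[0,1]^X .
\end{equation}
Let $V_T=\{1,\dots,T\}\times X^T$. We say that the vertex $(k,\omega)$ \emph{lies over} the first letter of $\omega$ and has \emph{mass} $\pi(\omega)/T$. The total mass over each point of $X$ is $1$. For $S\subset V_T$ let $u^S_x$ be the mass of the vertices of $S$ lying over $x$, and let $S_k=\{\omega:(k,\omega)\in S\}$.

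We put two kinds of weights on $V_T$, and add them. The layer $\{k\}\times X^T$ carries the weights of $\cut_T$, multiplied by
$$
\theta_k=\int_{(k-1)/T}^{k/T}\alpha\,d\alpha .
$$
Any two vertices over the same point $x$ are joined with weight $b_x$ times the product of their masses. Thus
\begin{equation}\label{cutS}
u^S=\frac1T\sum_{k=1}^Tv^{S_k},\qquad
\cut(S)=\sum_{k=1}^T\theta_k\cut_T(S_k)+\sum_xb_xu^S_x(1-u^S_x).
\end{equation}

\begin{proposition}[Lower bound]\label{lower}
For all $T$ and $S\subset V_T$ we have $\cut(S)\ge G(u^S)$.
\end{proposition}
\begin{proof}
Set $v_\alpha=v^{S_k}$ for $\alpha\in(\frac{k-1}T,\frac kT]$, so that $u^S=\int_0^1v_\alpha\,d\alpha$. By Lemmas \ref{words} and \ref{cake}, the first sum in $\cut(S)$ is at least $\int_0^1\alpha\|Lv_\alpha\|_1\,d\alpha\ge Q(u^S)$.
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
For every $u\in[0,1]^X$ there are sets $S^T\subset V_T$ such that $u^{S^T}\to u$ and $\cut(S^T)\to G(u)$.
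\end{proposition}
\begin{proof}
Let $v_\alpha$ be the optimal step function of Lemma \ref{cake}. In the $k$-th layer we take the set $A_T$ given by Lemma \ref{words} for the potential $v_{k/T}$. Only finitely many potentials occur, so the convergences in that lemma are uniform in $k$. Up to $o(1)$, the sums over $k$ in (\ref{cutS}) are then Riemann sums for $\int_0^1v_\alpha\,d\alpha=u$ and $\int_0^1\alpha\|Lv_\alpha\|_1\,d\alpha=Q(u)$.
\end{proof}

Suppose now that $X$ is the disjoint union of the grid $\Omega_m$ and a set $X'$ of auxiliary points. We turn $V_T$ into a network as follows. The density of a vertex over $x\in\Omega_m$ is its mass times the characteristic function of the cube $x$. The density of a vertex over $X'$ is zero.

By Propositions \ref{lower} and \ref{upper}, these network functionals $\Gamma$-converge, as $T\to+\infty$, to the lower semicontinuous functional
\begin{equation}\label{Gmin}
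u\mapsto\begin{cases}\min\{G(u,\sigma):\sigma\in[0,1]^{X'}\}&\hbox{if $u$ is constant on each cube of $\Omega_m$,}\\ +\infty&\hbox{otherwise.}\end{cases}
\end{equation}
Therefore \emph{every functional of the form {\rm(\ref{Gmin})} belongs to $\F$.}

\subsection{The double-well potential}
The auxiliary points allow us to pass from the concave potential $s(1-s)$ to smooth wells.

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
For $0<a<\frac12$ let
$$
W_a(s)=\min_{0\le\sigma\le1}\big\{(s-\sigma)^2+2a\,\sigma(1-\sigma)\big\}.
$$
Clearly $W_a(0)=0$ and $W_a(1-s)=W_a(s)$. The expression is strictly convex in $\sigma$, and its minimizer $\sigma(s)$ is $\frac{s-a}{1-2a}$ truncated to $[0,1]$. Since $W_a'(s)=2(s-\sigma(s))$, we get
$$
W_a'(s)=2s\quad\hbox{in }[0,a],\qquad W_a'(s)=2a\,\frac{1-2s}{1-2a}\quad\hbox{in }[a,\tfrac12].
$$
So $W_a'$ is a tent function on $[0,\frac12]$ with its peak at $a$.

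The function equal to $W'$ in $(0,\frac12)$ and to $0$ at the endpoints is concave and bounded. Its piecewise-affine interpolation at the points $a_l=\frac l{2m}$, $0\le l\le m$, is concave and vanishes at the endpoints. Matching the jumps of the slope, we can write this interpolation as $\sum_{l=1}^{m-1}\gamma_lW'_{a_l}$ with $\gamma_l\ge0$. By dominated convergence and symmetry, $W^m=\sum_l\gamma_lW_{a_l}$ converges uniformly to $W$ on $[0,1]$.

Take $X'=\Omega_m\times\{1,\dots,m-1\}$ and
$$
G(u,\sigma)=m^{2-d}\!\!\sum_{\substack{\{x,y\}\subset\Omega_m\\|x-y|=1}}\!\!(u_x-u_y)^2
+m^{-d}\sum_{x,l}\gamma_l\Big((u_x-\sigma_{x,l})^2+2a_l\,\sigma_{x,l}(1-\sigma_{x,l})\Big).
$$
This function is of the form (\ref{G}). Hence $\F$ contains the functional (\ref{Gmin}), which on piecewise-constant functions equals
$$
G_m(u)=m^{2-d}\!\!\sum_{\substack{\{x,y\}\subset\Omega_m\\|x-y|=1}}\!\!(u_x-u_y)^2+\int_\Omega W^m(u)\,dx .
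$$

It remains to check the standard fact that $G_m$ $\Gamma$-converges to $F_{2,W}$. Let $u_m\weakstar u$ with $G_m(u_m)$ bounded. The difference quotients of $u_m$ are bounded in $L^2$ and converge in the sense of distributions to the derivatives of $u$. Thus $u\in H^1(\Omega)$, and the lower bound holds for the gradient term. Moreover $u_m$ is bounded in $BV(\Omega)$, so that $u_m\to u$ in $L^1$ and the potential terms converge.

Conversely, given $u\in H^1(\Omega)\cap\U$, let $u_m$ be given by its averages on the cubes. Then $u_m\to u$ in $L^2$, and by Jensen's inequality the first term of $G_m(u_m)$ does not exceed $\int_\Omega|\nabla u|^2dx$. Since $\F$ is closed, $F_{2,W}\in\F$.
\end{proof}

\begin{remark}[other Dirichlet forms]
Let $\mathcal D$ be any symmetric Dirichlet form on $L^2(\Omega)$ with $\mathcal D(1)=0$, for instance a uniformly elliptic diffusion energy or the square of a Gagliardo seminorm of $H^s$. Then its restriction to $\U$ belongs to $\F$.

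Indeed, let $T_t$ be its semigroup and $\mathcal D_t(u)=\frac1t\langle u-T_tu,u\rangle_{L^2}$. Since $T_t$ preserves positivity and $T_t1=1$, the restriction of $\mathcal D_t$ to functions constant on the cubes of $\Omega_m$ is a form $Q$ as above. These restrictions $\Gamma$-converge to $\mathcal D_t$ as $m\to+\infty$, because $\mathcal D_t$ is convex and strongly continuous. Finally, $\mathcal D_t$ increases to $\mathcal D$ as $t\downarrow0$, and hence $\Gamma$-converges to it.
\end{remark}

\begin{remark}[ground states]
For $h\in L^1(\Omega)$ the term $\int_\Omega hu\,dx$ is continuous on $\U$. Hence the ground states of the systems above in the external field $h$ converge, up to subsequences, to minimizers of $F_{2,W}(u)-\int_\Omega hu\,dx$, and the minimum values converge as well.
\end{remark}

\section{Restrictions on the exponent}
In the rest of the paper $F_n$ denotes a sequence (\ref{spin}) which $\Gamma$-converges to $F$. We shall use three classical inequalities for cuts (see \cite[Problem 6.48]{L}):
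\begin{align}
F_n(A\cap B)+F_n(A\cup B)&\le F_n(A)+F_n(B),\label{I1}\\
F_n(A\setminus B)+F_n(B\setminus A)&\le F_n(A)+F_n(B),\label{I2}\\
\sum_{k=1}^4F_n(B_k)&\le F_n(A_1)+F_n(A_2)+F_n(A_3),\label{I3}
\end{align}
where
$$
B_1=A_1\cap A_2\cap A_3,\quad B_2=A_1\setminus(A_2\cup A_3),\quad B_3=A_2\setminus(A_1\cup A_3),\quad B_4=A_3\setminus(A_1\cup A_2).
$$
They are checked bond by bond. By the triangle inequality it suffices to note that changing the membership of a site in one set on the right changes its membership in exactly one set on the left.

Given finitely many recovery sequences, we always pass to a subsequence along which all their Boolean combinations converge in $\U$. By the lower bound, (\ref{I1})--(\ref{I3}) then hold for $F$ and the limit functions.

We write $\bar w(t)$ for the mean of $w$ on the section $\{x_1=t\}$ of $\Omega$. If $w\in W^{1,p}(\Omega)$, then $\bar w$ is continuous on $[0,1]$ and
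\begin{equation}\label{jensen}
\int_{\{a<x_1<b\}}|\nabla w|^pdx\ge\int_a^b|\bar w'|^pdt\ge\frac{|\bar w(b)-\bar w(a)|^p}{(b-a)^{p-1}} .
\end{equation}

\subsection{Exclusion of the other exponents}
Theorem \ref{main}(ii) is a particular case of the following statement.

\begin{proposition}
Let $p>1$ and $F\in\F$. If $F_{p,0}\le F\le F_{p,0}+C$ for some constant $C$, then $p=2$.
\end{proposition}
\begin{proof}
\emph{Step 1: $p\le2$.} Suppose that $p>2$. For small $r,\delta>0$ let
$$
u=\min\{x_1/r,1\},\qquad v=\delta\,\big(\min\{x_1/r,\,1-x_1/r\}\big)^+ .
$$
Let $A_n,B_n$ be recovery sequences for $u,v$, and let $w$ be the limit of $A_n\cap B_n$, so that $0\le w\le v$. The limits of $A_n\cup B_n$ and $A_n\setminus B_n$ are $u+\psi$, with $\psi=v-w$ and $\psi=-w$ respectively. By (\ref{I1}) and (\ref{I2}), in both cases
$$
F(u+\psi)\le F(u)+F(v)\le(1+\delta^p)r^{1-p}+2C .
$$
The function $g(t)=\bar\psi(rt)$ vanishes at $t=0$ and $t=1$. Since $\bar v(r/2)=\delta/2$, for one of the two choices we have $|g(\frac12)|\ge\delta/4$, and hence $\int_0^1|g'|^2\ge\delta^2/4$. By (\ref{jensen}) and Jensen's inequality,
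$$
1+\delta^p+2Cr^{p-1}\ge\int_0^1|1+g'|^pdt\ge\Big(1+\int_0^1|g'|^2dt\Big)^{p/2}\ge1+\frac{\delta^2}4 .
$$
This is false for $\delta$ and $r$ small.

\smallskip
\emph{Step 2: $p\ge2$.} For small $r$ consider the points $t_0=0$, $t_1=r^2$, $t_2=r^2+r$, $t_3=2r^2+r$. Let $u_1,u_2,u_3$ be the continuous functions of $x_1$ which are affine between these points, constant beyond $t_3$, and take the values in the left table.
$$
\begin{array}{c|cccc}
&t_0&t_1&t_2&t_3\\\hline
u_1&1&1&0&0\\
u_2&0&1/2&1/2&0\\
u_3&0&1/2&1/2&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
&t_0&t_1&t_2&t_3\\\hline
\bar b_1&0&\omega&0&0\\
\bar b_2&1&\omega&0&0\\
\bar b_3&0&0&\omega'&0\\
\bar b_4&0&0&\omega'&1
\end{array}
$$
Take recovery sequences for $u_1,u_2,u_3$, and let $b_1,\dots,b_4$ be the limits of the sets $B_1,\dots,B_4$. By (\ref{I3}),
\begin{equation}\label{three}
\sum_{k=1}^4F(b_k)\le\sum_{k=1}^3F(u_k)\le r^{1-p}+2^{2-p}\,r^{2(1-p)}+3C .
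\end{equation}
In particular $b_k\in W^{1,p}(\Omega)$. Note that
$$
\chi_{B_1}-\chi_{B_2}=\chi_{A_1}(\chi_{A_2}+\chi_{A_3}-1),\qquad
\chi_{B_3}-\chi_{B_4}=(1-\chi_{A_1})(\chi_{A_2}-\chi_{A_3}).
$$
The recovery sequence for $u_1$ converges strongly on the set where $u_1\in\{0,1\}$. Hence, for $x_1<t_1$ we have $b_3=b_4=0$ and $b_1-b_2=u_2+u_3-1$. For $x_1>t_2$ we have $b_1=b_2=0$ and $b_3-b_4=u_2-u_3$. Since $0\le b_k\le1$, the means $\bar b_k$ take the values in the right table, for some $\omega,\omega'\in[0,1]$ depending on $r$.

Set $\varphi(s)=s^p+(1-s)^p-2^{1-p}$. We apply (\ref{jensen}) on the three intervals, insert the result in (\ref{three}), and multiply by $r^{p-1}$. This gives
$$
r^{1-p}\big(\varphi(\omega)+\varphi(\omega')\big)+2\omega^p+2(\omega')^p\le1+3Cr^{p-1}.
$$
The function $\varphi$ is non-negative and vanishes only at $\frac12$. Therefore $\omega,\omega'\to\frac12$ as $r\to0$, and in the limit $4\cdot2^{-p}\le1$; that is, $p\ge2$.
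\end{proof}

\subsection{A non-local effect}
The limit in Theorem \ref{main}(i) is local, and the bonds may be taken short. Nevertheless the convergence cannot be localized, so the result lies outside the reach of the usual localization method.

\begin{remark}
Let $F_n$ $\Gamma$-converge to $F_{2,W}$, and let $F_n(\cdot\,;U)$ be the energy of the bonds with both cubes contained in $U$. Then $\int_U|\nabla u|^2dx$ cannot be a lower bound for the $\Gamma$-liminf of $F_n(\cdot\,;U)$ on every slab $U$.

Suppose it is. Let $u$ and $v$ be piecewise-affine functions of $x_1$, with values $0,\frac12,0$ and $0,\frac12,1$ at $x_1=0,r,2r$, and constant beyond $2r$. Let $w\in H^1(\Omega)$ be the limit of the intersections of their recovery sequences, and $\omega=\bar w(r)$. Apply (\ref{I1}) to the bonds in $\{x_1<r\}$ and (\ref{I2}) to those in $\{r<x_1<2r\}$. Adding the results and using (\ref{jensen}) we get
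$$
\omega^2+(1-\omega)^2+(\tfrac12-\omega)^2+(\tfrac12+\omega)^2\le1+2r\sup W .
$$
The left-hand side is at least $\frac54$, which is a contradiction for $r$ small.
\end{remark}

\section{Energies with linear growth}
In this section we prove Theorem \ref{main}(iii). We write $F=F_{1,W}$. This functional is lower semicontinuous on $\U$, because its sublevel sets are precompact in $L^1$. For traces, the coarea formula and partitions into sets of finite perimeter we refer to \cite{AFP}.

\subsection{Necessity of the subadditivity condition}
For $u\in BV(\Omega)\cap\U$ let $\mu_u$ be the measure $|Du|+W(u)\,dx$. In contrast with the quadratic case, inequality (\ref{I1}) can now be localized.

\begin{lemma}\label{loc}
Let $F_n$ $\Gamma$-converge to $F$. Let $A_n,B_n$ be recovery sequences for $u,v\in BV(\Omega)\cap\U$, and let $A_n\cap B_n\weakstar w$. Then $w\in BV(\Omega)$ and, as measures on $\Omega$,
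\begin{equation}\label{meas}
\mu_w+\mu_{u+v-w}\le\mu_u+\mu_v .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{I1}) we have $F(w)<+\infty$. Let $U\subset\subset\Omega$ be an open cube whose boundary is negligible for $|Du|$, $|Dv|$ and $|Dw|$. Since $W(0)=W(1)=0$,
$$
F(u\chi_U)=\mu_u(U)+\int_{\partial U}u\,d\mathcal H^{d-1},\qquad
F(u\vee\chi_U)=\mu_u(\Omega\setminus U)+\int_{\partial U}(1-u)\,d\mathcal H^{d-1}.
$$
Hence $F(u\chi_U)+F(u\vee\chi_U)=F(u)+F(\chi_U)$.

Let $C_n$ be a recovery sequence for $\chi_U$. It converges strongly, so that $A_n\cap C_n\weakstar u\chi_U$ and $A_n\cup C_n\weakstar u\vee\chi_U$. The identity above, (\ref{I1}), and the lower bound for $A_n\cup C_n$ show that $A_n\cap C_n$ is a recovery sequence for $u\chi_U$. Likewise $B_n\cap C_n$ is one for $v\chi_U$. Applying (\ref{I1}) to these two sequences we get
$$
F(w\chi_U)+F((u+v-w)\chi_U)\le F(u\chi_U)+F(v\chi_U).
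$$
The boundary terms are linear and cancel, so (\ref{meas}) holds on $U$. Up to a set which is negligible for all the measures involved, every open subset of $\Omega$ is a countable disjoint union of such cubes, taken from a suitably translated dyadic grid. The conclusion follows by outer regularity.
\end{proof}

\begin{proof}[Proof of the necessity of {\rm(\ref{subadd})}]
The energies $F_n$ are invariant under $u\mapsto1-u$, and so is $F$. Testing on constants gives $W(1-s)=W(s)$.

Let $s_0,t_0\ge0$ and $z=s_0+t_0$. We may assume $z<1$, since $W(1)=0$. By lower semicontinuity there is a least $s\in[0,z/2]$ such that
\begin{equation}\label{least}
W(s)+W(z-s)\le W(s_0)+W(t_0).
\end{equation}
If $s=0$ we are done. Suppose that $s>0$, and set $t=z-s$, so that $s<1-t$. We shall construct too many almost disjoint sets of density $s$.

Fix an integer $K\ge2/s$ and a small $\delta>0$. For $j=1,\dots,K$ let $\xi_j=\frac12+j\delta$ and
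$$
u_j=s\ \hbox{ for }x_1<\xi_j,\qquad u_j=1-t\ \hbox{ for }x_1>\xi_j .
$$
Let $A_n^j$ be a recovery sequence for $u_j$. For $j<k$ let $w_{jk}$ be the limit of $A_n^j\cap A_n^k$. We examine $w_{jk}$ in three regions.

\emph{In the slab $\xi_j<x_1<\xi_k$.} Apply Lemma \ref{loc} to $A_n^k$ and the complement of $A_n^j$, whose limits in the slab are $s$ and $t$. There their intersection tends to $w=s-w_{jk}\in[0,s]$, and (\ref{meas}) gives $W(w)+W(z-w)\le W(s)+W(t)$ almost everywhere. By the minimality of $s$ in (\ref{least}) we get $w=s$; that is, $w_{jk}=0$ in the slab.

\emph{On the hyperplane $x_1=\xi_j$.} Apply Lemma \ref{loc} to $A_n^j$ and $A_n^k$, and let $\tau\ge0$ be the left limit of $\bar w_{jk}$ at $\xi_j$. At this point the means of $w_{jk}$ and $u_j+u_k-w_{jk}$ have jumps of size $\tau$ and $1-t-s+\tau$. Hence (\ref{meas}) gives $\tau+(1-t-s+\tau)\le1-t-s$, so that $\tau=0$.

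\emph{For $x_1<\xi_j$.} Here $u_j=u_k=s$, and (\ref{meas}) gives $|Dw_{jk}|\le W(s)\,dx$. Thus $\bar w_{jk}$ is Lipschitz with constant $W(s)$ on $(0,\xi_j)$. Since $\tau=0$, we obtain $\bar w_{jk}\le K\delta\,W(s)$ on $(\frac12,\xi_1)$.

Finally, $\sum_j\chi_{A_n^j}-\sum_{j<k}\chi_{A_n^j\cap A_n^k}\le1$. Passing to the limit and averaging on the slab $\frac12<x_1<\xi_1$ we find
$$
2\le Ks\le1+K^3\delta\,W(s),
$$
which is false for $\delta$ small.
\end{proof}

\subsection{Sufficiency of the subadditivity condition}
Here a single hidden variable suffices. We use the subgraph picture of \cite{BCS}, with a horizontal interface at height $t$ costing $W(t)$.

\begin{proof}[Proof of the sufficiency of {\rm(\ref{subadd})}]
Regard $W$ as a function on $\mathbb R/\mathbb Z$. It is even, and it is subadditive: if $s+t>1$ then $W(s+t-1)=W((1-s)+(1-t))\le W(s)+W(t)$. Let $\mathcal S$ be the set of functions in $BV(\Omega)\cap\U$ taking finitely many values.

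\smallskip
\emph{Step 1: $\mathcal S$ is dense in energy.} Let $F(u)<+\infty$ and $\varepsilon>0$. By Lusin's theorem, applied to the distribution of $u$, there is a compact set $C\subset[0,1]$ such that $W|_C$ is continuous and $|\{u\notin C\}|<\varepsilon$. Given $m$, let $0=t_0<\dots<t_J=1$ consist of the points $l/m$ and of the least and greatest elements of each non-empty set $C\cap[\frac{l-1}m,\frac lm]$. For $0<\theta<1$ set
$$
u^\theta=\sum_{k=1}^J(t_k-t_{k-1})\,\chi_{\{u>t_{k-1}+\theta(t_k-t_{k-1})\}} .
$$
By the coarea formula $\int_0^1|Du^\theta|(\Omega)\,d\theta\le|Du|(\Omega)$, so we can choose $\theta$ with $|Du^\theta|(\Omega)\le|Du|(\Omega)$. Moreover $|u^\theta-u|\le1/m$, and $u^\theta\in C$ wherever $u\in C$. Hence $F(u^\theta)\le F(u)+\varepsilon\sup W+o(1)$ as $m\to+\infty$.

\smallskip
\emph{Step 2: given $u_1,\dots,u_K\in\mathcal S$, there is a network functional $N\ge F$ with $N(u_j)=F(u_j)$ for all $j$.} Let $\{U_i\}$ be a finite partition of $\Omega$ into sets of finite perimeter on which all the $u_j$ are constant. Let $0=t_0<\dots<t_J=1$ include all their values.

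The vertices are the pairs $(i,k)$ with $1\le k\le J$, with density $(t_k-t_{k-1})\chi_{U_i}$. We join $(i,k)$ to $(i,k+1)$ with weight $W(t_k)|U_i|$. We join $(i,k)$ to $(i',k)$ with weight $(t_k-t_{k-1})\mathcal H^{d-1}(\Omega\cap\partial^*U_i\cap\partial^*U_{i'})$.

Let $S$ be a set of vertices with characteristic function $\sigma_{i,k}$, and let $u=\rho(S)$. On $U_i$ we have
$$
u=\sum_{k=1}^J(t_k-t_{k-1})\sigma_{i,k}\equiv\sum_{k=1}^{J-1}t_k(\sigma_{i,k}-\sigma_{i,k+1})\pmod1 ,
$$
and therefore $W(u)\le\sum_{k<J}W(t_k)|\sigma_{i,k}-\sigma_{i,k+1}|$. So the edges of the first kind contribute at least $\int_\Omega W(u)\,dx$ to $\cut(S)$. By the triangle inequality, those of the second kind contribute at least $|Du|(\Omega)$. Both estimates are equalities for $S=\{(i,k):t_k\le u_j\hbox{ on }U_i\}$, for which $\rho(S)=u_j$.

\smallskip
\emph{Step 3: conclusion.} Choose $u_j\in\mathcal S$ such that the points $(u_j,F(u_j))$ are dense in $\{(u,F(u)):u\in\mathcal S\}\subset\U\times\mathbb R$. Let $N_K$ be given by Step 2 for $u_1,\dots,u_K$. Since $N_K\ge F$ and $F$ is lower semicontinuous, the $\Gamma$-liminf of $N_K$ is at least $F$. The $\Gamma$-limsup is lower semicontinuous and does not exceed $F$ at each $u_j$. Hence it does not exceed $F$ on $\mathcal S$, and by Step 1 on the whole of $\U$. Thus $F\in\F$.
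\end{proof}

\end{document}
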